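\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\bM{\mathbb{M}}
\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\fS{\mathfrak{S}}
\def\Tr{\mathrm{Tr}}
\def\id{\mathrm{id}}
\def\dist{\mathrm{dist}}
\def\eps{\varepsilon}
\def\brho{\boldsymbol{\rho}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\allowdisplaybreaks

\centerline{\LARGE Symmetrized tensor powers of 2-positive maps}
\medskip
\centerline{\LARGE and monotonicity of quantum divergences}
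\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that 2-positivity is the many-copy form of complete positivity. If $\Phi$ is a strictly 2-positive
map between matrix algebras, then for all large $n$ the map $\Phi^{\otimes n}$ is completely positive on the
permutation-invariant matrices, and 2-positivity is necessary for this. When $\Phi$ preserves the trace, a
single quantum channel therefore sends $\rho^{\otimes n}$ exactly to $\Phi(\rho)^{\otimes n}$ for all states
$\rho$. It follows that every additive lower semicontinuous divergence, of any number of states, that is
monotone under quantum channels is monotone under all 2-positive trace-preserving maps. No other positive map
has this property. The result applies to all jointly concave or convex trace functions of quasi-geometric
matrix means. More generally, for any map $f$ from states to invertible states, we give a one-copy formula for
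the optimal rate at which copies of an unknown $\rho$ can be converted without error into copies of $f(\rho)$.
\end{abstract}

{\small
\tableofcontents}

\section{Introduction}\label{Sec-1}

Monotonicity under quantum channels, that is, under completely positive trace-preserving maps, is the first
property required of a quantum divergence. For trace functions of matrix means it is closely tied to joint
concavity and convexity. Hiai \cite{Hiai} recently studied this connection for the functions
$Q=\Tr\,\cM_{\alpha,p}$ of several quasi-geometric means, among them
\[
G_{\alpha,p}(A,B):=(A^p\#_\alpha B^p)^{1/p},\qquad
R_{\alpha,p}(A,B):=\bigl(A^{{1-\alpha\over2}p}B^{\alpha p}A^{{1-\alpha\over2}p}\bigr)^{1/p}.
\]
A basic tool there is \cite[Theorem 5.3]{Hiai}. It says that a normalized, unitarily invariant and tensor
multiplicative function $Q$ that is jointly concave satisfies
\begin{align}\label{F-1.1}
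Q(\Phi(A),\Phi(B))\ge Q(A,B)
\end{align}
for every channel $\Phi$, and that the reverse inequality holds if $Q$ is jointly convex. The proof uses a
unitary dilation of $\Phi$ and so depends on complete positivity.

For many divergences, however, complete positivity has turned out to be more than is needed. The relative entropy
and the standard $f$-divergences are monotone under 2-positive maps, and under adjoints of Schwarz maps
\cite{Uh,Pe,HMPB,CM}. Positivity alone suffices for the relative entropy \cite{Be,MR,Fr} and for the
$\alpha$-$z$-R\'enyi divergences \cite{Ka,HJ}. Accordingly, \cite[Remarks 5.11 and 5.13]{Hiai} records
monotonicity under positive maps for $R_{\alpha,p}$ and for the Log-Euclidean mean. These proofs use formulas
special to the divergence at hand, whereas additive monotone divergences form a very large class (see
\cite{Ha}), and some are defined only by a regularization \cite{HMT,Mo}. We ask under which maps \emph{all} of them
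are monotone. Additivity suggests passing to $\Phi^{\otimes n}$, but this map is in general not even positive
\cite{MRW}.

Our main result is that the obstruction disappears after a random permutation of the tensor factors. Let
$\cE_n$ be the average over these permutations. We prove in Theorem \ref{T-3.1} that
\begin{align}\label{F-1.2}
\Phi\ \text{strictly 2-positive}\implies
\Phi^{\otimes n}\circ\cE_n\ \text{is completely positive for all large $n$},
\end{align}
and conversely that the conclusion, for a single $n$, forces a positive map $\Phi$ to be 2-positive. In the
trace-preserving case this gives an operational meaning to 2-positivity. Up to arbitrarily small noise, the
2-positive maps are exactly those for which
\[
\rho^{\otimes n}\longmapsto\Phi(\rho)^{\otimes n}
\]
can be carried out physically on an unknown state $\rho$, with no error and no loss of copies.

Our second result extends this to arbitrary, possibly nonlinear, maps $f$ from states to invertible states.
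In Theorem \ref{T-4.1} we show that $\rho^{\otimes n}\mapsto f(\rho)^{\otimes m}$ is possible only for
polynomial $f$. For non-constant polynomial $f$ the least number of input copies per output copy is
\begin{align}\label{F-1.3}
\gamma(f)=\sup_{g,g'}
{\log\bigl\|f(gg^*)^{-1/2}\,f\bigl({gg'^*\over\Tr\,gg'^*}\bigr)\,f(g'g'^*)^{-1/2}\bigr\|_\infty
\over-\log|\Tr\,gg'^*|},
\end{align}
where $g,g'$ run over matrices of Hilbert--Schmidt norm one with $0<|\Tr\,gg'^*|<1$. The closest earlier work
known to us is that of Dong, Quintino, Soeda and Murao \cite{DQSM}. They showed that almost every positive map
can be implemented with one output copy and finitely many input copies.

The question about divergences then has a complete answer. A positive trace-preserving map contracts every
additive lower semicontinuous monotone divergence of finitely many states if and only if it is 2-positive
(Theorems \ref{T-5.1} and \ref{T-5.4}). In particular, \eqref{F-1.1} holds for 2-positive maps under the
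hypotheses of \cite[Theorem 5.3]{Hiai} (Theorem \ref{T-5.2}). It need not hold for positive maps, since we
construct such a $Q$ that is not invariant under transposition (Theorem \ref{T-5.5}).

The analytic input is the isometric embedding theorem of Catlin and D'Angelo \cite{CD} from several complex
variables. It says that high powers of a Hermitian polynomial kernel satisfying a strict Cauchy--Schwarz
inequality are positive semidefinite. We attach to $\Phi$ a kernel in two \emph{matrix} variables. For this kernel
the Cauchy--Schwarz inequality is 2-positivity, and positive semidefiniteness of the $n$th power gives complete
positivity of $\Phi^{\otimes n}\circ\cE_n$. To our knowledge this connection and its consequences are new.

The paper is arranged as follows. Section \ref{Sec-2} sets up the correspondence between maps and kernels.
Section \ref{Sec-3} proves \eqref{F-1.2}, and Section \ref{Sec-4} proves \eqref{F-1.3}. Section \ref{Sec-5}
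treats divergences and trace functions. Remarks and open problems are collected in Section \ref{Sec-6}.
Appendix \ref{Sec-A} contains a proof of the Catlin--D'Angelo theorem in the form used here.

\section{Preliminaries}\label{Sec-2}

We write $\bM_d$ for the complex $d\times d$ matrices and $\cD_d$ for the states (density matrices) in
$\bM_d$. The operator norm and the Hilbert--Schmidt norm are $\|\cdot\|_\infty$ and $\|\cdot\|_2$, and $X^T$ is
the transpose. Inner products are linear in the second variable. We often use that, for $A,B>0$,
\begin{align}\label{F-2.1}
\begin{bmatrix}A&X\\X^*&B\end{bmatrix}\ge0\iff\|A^{-1/2}XB^{-1/2}\|_\infty\le1.
\end{align}

A linear map $\Phi:\bM_d\to\bM_e$ is \emph{$k$-positive} if $\id_k\otimes\Phi$ is positive. We call it
\emph{strictly 2-positive} if $\Phi-\eps\Tr(\cdot)I$ is 2-positive for some $\eps>0$. Positive maps with
$d=1$ or $e=1$ are completely positive, so we assume $d,e\ge2$. For trace-preserving $\Phi$ and $0<\eps<1$ put
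\begin{align}\label{F-2.2}
\Phi_\eps:=(1-\eps)\Phi+{\eps\over e}\,\Tr(\cdot)I.
\end{align}
If $\Phi$ is 2-positive, then $\Phi_\eps$ is strictly 2-positive and trace-preserving.

Let $U_\pi$ be the unitary that permutes the factors of $(\bC^d)^{\otimes n}$ according to $\pi$, and let
\[
\cE_n(X):={1\over n!}\sum_\pi U_\pi XU_\pi^*,\qquad X\in\bM_d^{\otimes n}.
\]
This is a channel. Its range $\cS_n^d$ is the $*$-algebra of permutation-invariant matrices. By polarization,
$\cS_n^d$ is spanned by the matrices $X^{\otimes n}$ with $X\in\bM_d$, and also by those with $X\in\cD_d$.

Throughout, $z=(g,u)$ and $w=(g',u')$ denote points of $\bM_d\times\bM_e$. A kernel $K(z,w)$ is
\emph{positive semidefinite} if $[K(z_i,z_j)]_{i,j}\ge0$ for every finite family $(z_i)$. To a linear map
$\Phi:\bM_d\to\bM_e$ we attach the kernel
\[
K_\Phi(z,w):=\Tr\,u\Phi(gg'^*)u'^*.
\]

\begin{lemma}\label{L-2.1}
A positive map $\Phi$ is 2-positive if and only if
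\begin{align}\label{F-2.3}
|K_\Phi(z,w)|^2\le K_\Phi(z,z)K_\Phi(w,w)\qquad\text{for all $z,w$}.
\end{align}
\end{lemma}

\begin{proof}
If $\Phi$ is 2-positive, then $[\Phi(g_ig_j^*)]_{i,j=1}^2\ge0$. Hence
$[\Tr\,u_i\Phi(g_ig_j^*)u_j^*]_{i,j=1}^2\ge0$, which gives \eqref{F-2.3}. Conversely, let $g,g'$ have first
columns $x,y$, let $u,u'$ have first rows $v^*,v'^*$, and let all other entries vanish. Then \eqref{F-2.3} reads
\[
|\<v,\Phi(xy^*)v'\>|^2\le\<v,\Phi(xx^*)v\>\<v',\Phi(yy^*)v'\>.
\]
Thus $\id_2\otimes\Phi$ maps every positive matrix of rank one to a positive matrix.
\end{proof}

The next lemma is the reason for using matrices $g,u$ rather than vectors. Their tensor powers span the whole
algebras $\cS_n^d$ and $\cS_m^e$.

\begin{lemma}\label{L-2.2}
Let $F:\bM_d\to\cS_m^e$ be a homogeneous polynomial map of degree $n$. There is a unique linear map
$\Lambda:\bM_d^{\otimes n}\to\cS_m^e$ with $\Lambda=\Lambda\circ\cE_n$ and $\Lambda(X^{\otimes n})=F(X)$ for all $X$.
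If the kernel
\[
K(z,w):=\Tr\,u^{\otimes m}F(gg'^*)(u'^*)^{\otimes m}
\]
is positive semidefinite, then $\Lambda$ is completely positive.
\end{lemma}

\begin{proof}
Existence and uniqueness follow by polarization. Let $G_1,\dots,G_l\in\cS_n^d$ and $V_1,\dots,V_l\in\cS_m^e$.
Write $G_i=\sum_a\xi_{ia}g_a^{\otimes n}$ and $V_i=\sum_b\eta_{ib}u_b^{\otimes m}$, and put
$c_{ab}:=\sum_i\xi_{ia}\eta_{ib}$. Then
\[
\sum_{i,j}\Tr\,V_i\Lambda(G_iG_j^*)V_j^*
=\sum_{a,b,a',b'}c_{ab}\overline{c_{a'b'}}\,K\bigl((g_a,u_b),(g_{a'},u_{b'})\bigr)\ge0.
\]
Every positive element of $\bM_l\otimes\cS_m^e$ is a sum of matrices of the form $[V_i^*V_j]$. Hence
$Y:=[\Lambda(G_iG_j^*)]$ satisfies $\Tr\,ZY\ge0$ for all positive $Z\in\bM_l\otimes\cS_m^e$. As $Y$ belongs to this
$*$-algebra, $Y\ge0$. Every positive element of $\bM_l\otimes\cS_n^d$ is in turn a sum of matrices $[G_iG_j^*]$.
So $\Lambda$ is completely positive on $\cS_n^d$, and $\Lambda=\Lambda\circ\cE_n$ is completely positive.
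\end{proof}

Let $\cX:=\bP(\bM_d)\times\bP(\bM_e)$ be the product of the two complex projective spaces. By a
\emph{Hermitian kernel of bidegree $(n,m)$}, where $n,m\ge1$, we mean a polynomial $K(z,w)$ in $z$ and
$\overline w$ with the following properties. It is homogeneous of degree $n$ in $g$ and of degree $m$ in $u$,
it satisfies $K(w,z)=\overline{K(z,w)}$, and $K(z,z)>0$ whenever $g,u\ne0$. The function
\[
\Delta_K(z,w):=-\log{|K(z,w)|^2\over K(z,z)K(w,w)}\in(-\infty,+\infty]
\]
is then defined on $\cX\times\cX$. Take holomorphic coordinates $\zeta$ for $w$, centered at $z$. The terms
of $\Delta_K(z,w)$ that involve only $\zeta$ or only $\overline\zeta$ cancel, so that
\begin{align}\label{F-2.4}
\Delta_K(z,w)=\cL_K(z)(\zeta)+O(|\zeta|^3),
\end{align}
where the Hermitian form $\cL_K(z)$ is the Levi form of $w\mapsto\log K(w,w)$ at $z$.

\begin{theorem}[Catlin and D'Angelo \cite{CD}]\label{T-2.3}
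Let $K$ be a Hermitian kernel of bidegree $(n,m)$ such that
\begin{itemize}
\item[(a)] $\Delta_K(z,w)>0$ whenever $z$ and $w$ are different points of $\cX$;
\item[(b)] $\cL_K(z)$ is positive definite for every $z\in\cX$.
\end{itemize}
Then there is an $N_0$ such that $K^N$ is positive semidefinite for all $N\ge N_0$. One $N_0$ can be chosen for
all $K$ in a compact set of such kernels.
\end{theorem}

The proof in Appendix \ref{Sec-A} includes the uniformity in $K$. Conditions (a) and (b) hold for
$K_0(z,w):=(\Tr\,gg'^*)(\Tr\,uu'^*)$, whose Levi form is the product of the Fubini--Study metrics.

\section{Symmetrized tensor powers}\label{Sec-3}

\subsection{Complete positivity}\label{Sec-3.1}

\begin{theorem}\label{T-3.1}
Let $\Phi:\bM_d\to\bM_e$ be a positive map.
\begin{itemize}
\item[(1)] If $\Phi$ is strictly 2-positive, then there is an $n_0$ such that $\Phi^{\otimes n}\circ\cE_n$ is
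completely positive for all $n\ge n_0$. One $n_0$ can be chosen for a compact set of such maps.
\item[(2)] If $\Phi^{\otimes n}\circ\cE_n$ is completely positive for some $n\ge1$, then $\Phi$ is 2-positive.
\end{itemize}
\end{theorem}

\begin{proof}
(1)\enspace
Write $\Phi=\Psi+\eps\Tr(\cdot)I$ with $\Psi$ 2-positive. Then $K:=K_\Phi=K_\Psi+\eps K_0$ is a Hermitian
kernel of bidegree $(1,1)$. For $z,w\in\cX$ choose representatives and put
\[
a:=K_\Psi(z,z),\quad a':=K_\Psi(w,w),\quad b:=\eps K_0(z,z),\quad b':=\eps K_0(w,w),\quad
c:=e^{-\Delta_{K_0}(z,w)/2}.
\]
By Lemma \ref{L-2.1} and the Cauchy--Schwarz inequality,
\[
|K(z,w)|\le\sqrt{aa'}+c\sqrt{bb'}\le\sqrt{(a+b)(a'+b')}-(1-c)\sqrt{bb'}.
\]
Let $\kappa:=\min_{z\in\cX}\eps K_0(z,z)/K(z,z)>0$. Dividing by $\sqrt{(a+b)(a'+b')}$ gives
$e^{-\Delta_K/2}\le1-\kappa(1-c)$, and therefore
\[
\Delta_K\ge2\kappa\bigl(1-e^{-\Delta_{K_0}/2}\bigr).
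\]
This gives condition (a) of Theorem \ref{T-2.3}. By \eqref{F-2.4} it also gives $\cL_K\ge\kappa\cL_{K_0}$, hence
condition (b). So $K^n$ is positive semidefinite for all $n\ge n_0$, uniformly on compact sets of maps.

Now apply Lemma \ref{L-2.2} to $F(X):=\Phi(X)^{\otimes n}$. The map $\Lambda$ is $\Phi^{\otimes n}\circ\cE_n$ and
its kernel is $K^n$, so the assertion follows.

(2)\enspace
The matrix $[(g_ig_j^*)^{\otimes n}]_{i,j=1}^2$ is positive and its entries are fixed by $\cE_n$. Hence
$[\Phi(g_ig_j^*)^{\otimes n}]_{i,j=1}^2\ge0$, and so $[K_\Phi(z_i,z_j)^n]_{i,j=1}^2\ge0$. Since
$K_\Phi(z,z)\ge0$, taking $n$th roots gives \eqref{F-2.3}.
\end{proof}

\begin{corollary}\label{C-3.2}
For a positive trace-preserving map $\Phi:\bM_d\to\bM_e$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\Phi$ is 2-positive;
\item[(ii)] for every $\eps\in(0,1)$ and all sufficiently large $n$ there is a channel $\Lambda$ such that
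$\Lambda(\rho^{\otimes n})=\Phi_\eps(\rho)^{\otimes n}$ for all $\rho\in\cD_d$;
\item[(iii)] for every $\eps\in(0,1)$ there is such a channel for some $n\ge1$.
\end{itemize}
If $\Phi$ is strictly 2-positive, then (ii) holds with $\Phi$ in place of $\Phi_\eps$.
\end{corollary}

\begin{proof}
For (i)$\implies$(ii) take $\Lambda:=\Phi_\eps^{\otimes n}\circ\cE_n$, which is trace-preserving. The last assertion
follows in the same way, and (ii)$\implies$(iii) is trivial.

(iii)$\implies$(i).\enspace
The maps $\Lambda$ and $\Phi_\eps^{\otimes n}$ agree on $\cS_n^d$. So
$\Phi_\eps^{\otimes n}\circ\cE_n=\Lambda\circ\cE_n$ is completely positive, and $\Phi_\eps$ is 2-positive. Now let
$\eps\searrow0$.
\end{proof}

\subsection{Examples and tensor-stable positivity}\label{Sec-3.2}

\begin{example}\label{E-3.3}\rm
For $0<\beta<1$ and $1\le k\le d$, the map $X\mapsto(\Tr X)I-\beta X$ on $\bM_d$ is $k$-positive if and only if
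$\beta\le1/k$ \cite{To}. Let $d\ge3$ and $1/d<\beta<1/2$. Then no channel maps every $\rho$ to
$(I-\beta\rho)/(d-\beta)$. Nevertheless, for all large $n$ there is a channel that performs
\[
\rho^{\otimes n}\longmapsto\Bigl({I-\beta\rho\over d-\beta}\Bigr)^{\otimes n},\qquad\rho\in\cD_d.
\]
For $\beta>1/2$ there is no such channel for any $n$.
\end{example}

\begin{remark}\label{R-3.4}\rm
Strictness cannot simply be dropped from Theorem \ref{T-3.1}(1). Let $\Psi:\bM_d\to\bM_d$ be 2-positive and
trace-preserving but not completely positive. Define a 2-positive trace-preserving map on $\bM_{1+d}$ by
$\Phi(X):=X_{00}\oplus\Psi(X')$, where $X_{00}\in\bC$ and $X'\in\bM_d$ are the diagonal blocks of $X$.

Suppose that a channel $\Lambda$ maps $\rho^{\otimes n}$ to $\Phi(\rho)^{\otimes m}$ for all $\rho$, where $m\ge1$.
By analytic continuation, $\Lambda(X^{\otimes n})=(\Tr X)^{n-m}\Phi(X)^{\otimes m}$ whenever $\Tr X\ne0$. Given
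$x_i\in\bC^d$, put $y_i:=(1,\eps x_i)$. Compressing the positive matrix $[\Lambda((y_iy_j^*)^{\otimes n})]$ to
$\bC^d\otimes\bC\otimes\dots\otimes\bC$ gives
\[
\bigl[\eps^2(1+O(\eps^2))\Psi(x_ix_j^*)\bigr]\ge0.
\]
Letting $\eps\searrow0$ shows that $\Psi$ is completely positive, a contradiction.
\end{remark}

M\"uller-Hermes, Reeb and Wolf \cite{MRW} asked whether a map all of whose tensor powers are positive must be
completely positive or completely copositive. The permutation-invariant version of this question has a negative
answer. The treatment of small $n$ below is their argument.

\begin{corollary}\label{C-3.5}
There is a linear map $\Phi$ on $\bM_9$, neither completely positive nor completely copositive, such that
$\Phi^{\otimes n}(X)\ge0$ for every $n\ge1$ and every positive $X\in\cS_n^9$.
\end{corollary}

\begin{proof}
We work with Choi matrices and write $\Gamma$ for partial transposition. Let
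$\Omega:=\sum_ie_i\otimes e_i\in\bC^3\otimes\bC^3$ and $J:=I-\Omega\Omega^*/3$. The matrix $J$ is separable, being a
multiple of the average of $xx^*\otimes(I-xx^*)^T$ over unit vectors $x$. Moreover $\ker J=\bC\Omega$ and
$J^\Gamma>0$.

Put $J_0:=J\otimes J^\Gamma$, regarded on $\bC^9\otimes\bC^9$. It is separable, and both $J_0$ and $J_0^\Gamma$ are
singular. Every nonzero vector in $\ker J_0$ has Schmidt rank at least $3$. By compactness there is a $\mu>0$
with $\<\xi,J_0\xi\>\ge\mu$ for all unit vectors $\xi$ of Schmidt rank at most $2$.

Let $\Phi^{(\eps)}$ have Choi matrix $J_0-\eps I$. For $0\le\eps\le\mu/2$ these maps are strictly 2-positive, so
Theorem \ref{T-3.1}(1) applies to them with a common $n_0$.

Call a matrix block positive if it is nonnegative on product vectors. The tensor product of a separable matrix
and a block positive matrix is block positive. By induction,
\[
J_0^{\otimes n}-\mu^nI=J_0\otimes\bigl(J_0^{\otimes(n-1)}-\mu^{n-1}I\bigr)+\mu^{n-1}(J_0-\mu I)\otimes I
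\]
is block positive. Hence for small $\eps>0$ the map $(\Phi^{(\eps)})^{\otimes n}$ is positive for each $n<n_0$.
Finally, neither $J_0-\eps I$ nor $J_0^\Gamma-\eps I$ is positive.
\end{proof}

\section{Exact conversion rates}\label{Sec-4}

Let $f:\cD_d\to\cD_e$ be any non-constant map with $f(\rho)>0$ for all $\rho$. We call a pair $(n,m)$ of positive
integers \emph{feasible} if there is a channel $\Lambda$ such that
\begin{align}\label{F-4.1}
\Lambda(\rho^{\otimes n})=f(\rho)^{\otimes m},\qquad\rho\in\cD_d.
\end{align}

If $f$ is a polynomial, it extends uniquely to a polynomial map on the complex affine space
$\{X\in\bM_d:\Tr X=1\}$. The extension satisfies $f(X^*)=f(X)^*$ and $\Tr f(X)=1$. For $g,g'\in\bM_d$ with
$\|g\|_2=\|g'\|_2=1$ and $\Tr\,gg'^*\ne0$ we put
\[
\rho:=gg^*,\qquad\rho':=g'g'^*,\qquad\tau:={gg'^*\over\Tr\,gg'^*},
\]
\[
t:=|\Tr\,gg'^*|,\qquad s:=\|f(\rho)^{-1/2}f(\tau)f(\rho')^{-1/2}\|_\infty.
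\]
If $t=1$, then $\rho=\rho'=\tau$ and $s=1$. So the number $\gamma(f)$ in \eqref{F-1.3} is the least $\gamma$ such that
$s\le t^{-\gamma}$ for all $g,g'$.

\begin{theorem}\label{T-4.1}
Let $f$ be as above.
\begin{itemize}
\item[(1)] If $(n,m)$ is feasible, then $f$ is a polynomial and $n\ge\gamma(f)m$.
\item[(2)] If $f$ is a polynomial and $0<r<1/\gamma(f)$, then $(n,\lfloor rn\rfloor)$ is feasible for all
sufficiently large $n$.
\end{itemize}
Thus the optimal exact conversion rate is $1/\gamma(f)$ if $f$ is a polynomial, and $0$ otherwise.
\end{theorem}

We first show that the rate of a polynomial is positive. Let $k\ge1$ be the degree of $f$ on the affine space above,
and put
\[
P(X):=(\Tr X)^kf(X/\Tr X).
\]
This is a homogeneous polynomial map of degree $k$ on $\bM_d$ that does not vanish identically on the traceless
matrices. It satisfies $P(X^*)=P(X)^*$ and $\Tr P(X)=(\Tr X)^k$.

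\begin{lemma}\label{L-4.2}
We have $k\le\gamma(f)<\infty$.
\end{lemma}

\begin{proof}
The function $t^ks=\|f(\rho)^{-1/2}P(gg'^*)f(\rho')^{-1/2}\|_\infty$ extends continuously to all pairs of unit
matrices $g,g'$. It is nonzero at some pair with $t=0$: take $g$ traceless with $P(g)\ne0$ and $g'=I/\sqrt d$.
Approaching this pair gives $\gamma(f)\ge k$. Since $t^ks$ is bounded, the ratio in \eqref{F-1.3} is bounded above as long
as $t$ stays away from $1$. It remains to prove $s\le1+O(1-t)$ as $t\to1$.

We may assume $\Tr\,gg'^*=t$. Then $\delta:=\|g-g'\|_2$ satisfies $\delta^2=2(1-t)$. Let
$\omega:=(\rho+\rho')/2$. From $gg'^*+g'g^*=2\omega-(g-g')(g-g')^*$ we get
\[
\rho=\omega+H,\qquad\rho'=\omega-H,\qquad\tau=\omega+iH'+O(\delta^2),
\]
where $H,H'$ are traceless Hermitian matrices of size $O(\delta)$. Let
$L(Y):=f(\omega)^{-1/2}Df(\omega)(Y)f(\omega)^{-1/2}$, with $Df$ the derivative. The map $L$ is complex linear and
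preserves Hermitian matrices.

By \eqref{F-2.1}, $s$ is unchanged when $f(\rho)$,$f(\tau)$ and $f(\rho')$ are all multiplied on both sides by $f(\omega)^{-1/2}$. Therefore
\begin{align*}
s&=\|(I+L(H))^{-1/2}(I+iL(H'))(I-L(H))^{-1/2}\|_\infty+O(\delta^2)\\
&=\|I+iL(H')\|_\infty+O(\delta^2)=1+O(\delta^2).
\end{align*}
The estimates are uniform because $\cD_d$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-4.1}]
(1)\enspace
Taking a partial trace in \eqref{F-4.1} shows that $f$ is a polynomial. Then \eqref{F-4.1} extends to all
matrices of trace one. Apply $\id_2\otimes\Lambda$ to the positive matrix
\[
\begin{bmatrix}\rho^{\otimes n}&(gg'^*)^{\otimes n}\\(g'g^*)^{\otimes n}&\rho'^{\otimes n}\end{bmatrix}.
\]
The upper right block becomes $(\Tr\,gg'^*)^nf(\tau)^{\otimes m}$, so \eqref{F-2.1} gives $t^ns^m\le1$. Hence
$\gamma(f)\le n/m$.

(2)\enspace
Put $\gamma:=\gamma(f)$, and choose positive integers $n,m$ with $r<m/n<1/\gamma$. By Lemma \ref{L-4.2} we have $n>km$, so
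\[
K(z,w):=(\Tr\,gg'^*)^{n-km}\bigl(\Tr\,uP(gg'^*)u'^*\bigr)^m
\]
is a Hermitian kernel of bidegree $(n,m)$. Normalize $\|g\|_2=\|g'\|_2=1$. If $t=0$, then $K(z,w)=0$. If $t>0$, then
\[
|\Tr\,uf(\tau)u'^*|\le s\,\|uf(\rho)^{1/2}\|_2\,\|u'f(\rho')^{1/2}\|_2,
\]
so that $e^{-\Delta_K(z,w)/2}\le t^ns^m\le t^{n-\gamma m}$. In both cases
\begin{align}\label{F-4.2}
\Delta_K(z,w)\ge(n-\gamma m)(-\log t^2).
\end{align}

We check the conditions of Theorem \ref{T-2.3}. By \eqref{F-4.2}, $\Delta_K(z,w)>0$ unless $g$ and $g'$ are
proportional. For $g=g'$, the kernel is the $m$th power of the inner product $\Tr\,uf(\rho)u'^*$. Then
$\Delta_K(z,w)>0$ unless $u$ and $u'$ are proportional. This proves (a).

By \eqref{F-4.2} and \eqref{F-2.4}, $\cL_K$
dominates $n-\gamma m$ times the Fubini--Study form in $g$. Hence $\cL_K$ is positive on each tangent vector with a nonzero
$g$-component. On the other tangent vectors it is $m$ times the Fubini--Study form of the above inner product.
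This proves (b).

So $K^N$ is positive semidefinite for all large $N$. It is the kernel that Lemma \ref{L-2.2} attaches to
\[
F(X):=(\Tr X)^{N(n-km)}P(X)^{\otimes Nm}.
\]
The corresponding map $\Lambda$ is thus completely positive. It is trace-preserving, because
$\Tr F(X)=(\Tr X)^{Nn}$ and $\Lambda=\Lambda\circ\cE_{Nn}$. Hence $(Nn,Nm)$ is feasible for all large $N$. Since $r<m/n$,
the assertion follows by discarding surplus input and output copies.
\end{proof}

\begin{corollary}\label{C-4.3}
Let $\Phi$ be a positive trace-preserving map that is non-constant on $\cD_d$ and has $\Phi(\rho)>0$ for all
$\rho\in\cD_d$. Then the optimal exact conversion rate of $\Phi$ lies in $(0,1]$. It equals $1$ if and only if
$\Phi$ is 2-positive.
\end{corollary}

\begin{proof}
Here $k=1$ and $P=\Phi$. So $\gamma(\Phi)=1$ means that
$\|\Phi(gg^*)^{-1/2}\Phi(gg'^*)\Phi(g'g'^*)^{-1/2}\|_\infty\le1$ whenever $\Tr\,gg'^*\ne0$, and by continuity for all
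$g,g'\ne0$. By \eqref{F-2.1} this is 2-positivity.
\end{proof}

Remark \ref{R-3.4} shows that the invertibility assumption is needed in Theorem \ref{T-4.1} and
Corollary \ref{C-4.3}.

\section{Monotonicity under 2-positive maps}\label{Sec-5}

\subsection{Divergences and trace functions}\label{Sec-5.1}

Fix an index set, and consider families $\brho=(\rho_i)$ of states on a common matrix algebra of any size. Maps and
tensor products act on such families term by term. A \emph{monotone divergence} is a function
$D(\brho)\in[0,+\infty]$ such that $D(\Lambda(\brho))\le D(\brho)$ for every channel $\Lambda$. We call $D$
\begin{itemize}
\item \emph{additive} if $D(\brho\otimes\brho')=D(\brho)+D(\brho')$;
\item \emph{weakly additive} if $D(\brho^{\otimes n})=nD(\brho)$;
\item \emph{lower semicontinuous} if it is so for uniform convergence of families.
\end{itemize}
Its regularization is $\overline D(\brho):=\limsup_nn^{-1}D(\brho^{\otimes n})$.

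\begin{theorem}\label{T-5.1}
Let $D$ be a monotone divergence and $\Phi$ a 2-positive trace-preserving map.
\begin{itemize}
\item[(1)] If $\Phi$ is strictly 2-positive, then $D(\Phi(\brho)^{\otimes n})\le D(\brho^{\otimes n})$ for all
$n\ge n_0$, where $n_0$ depends only on $\Phi$.
\item[(2)] If $\Phi(\rho)>0$ for all states $\rho$, then $\overline D(\Phi(\brho))\le\overline D(\brho)$.
\item[(3)] If $D$ is weakly additive and lower semicontinuous, then $D(\Phi(\brho))\le D(\brho)$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) is immediate from Corollary \ref{C-3.2}.

(2)\enspace
A map that is constant on states is a channel, so we may assume that $\Phi$ is non-constant. Let $0<r<1$. By
Corollary \ref{C-4.3} and Theorem \ref{T-4.1}(2), the pair $(\lceil m/r\rceil,m)$ is feasible for all large $m$.
Hence $\overline D(\Phi(\brho))\le\overline D(\brho)/r$, and we let $r\nearrow1$.

(3)\enspace
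By (1) and weak additivity, $D(\Phi_\eps(\brho))\le D(\brho)$. Now let $\eps\searrow0$.
\end{proof}

Parts (1) and (2) need no formula for $D$ and no continuity. They apply to regularized divergences such as those of
\cite{HMT,Mo}. They also apply to $D=-\log p$, where $p$ is the optimal error probability in a decision problem about
the family $\brho$, for instance multiple or composite hypothesis testing or state exclusion.

We now return to the setting of \cite[Section 5.1]{Hiai}. Let $Q(A,B)\in[0,\infty)$ be defined for matrices of all sizes,
either for all $A,B\ge0$ or for those whose supports satisfy $s(A)\ge s(B)$. The properties considered there are:
\begin{itemize}
\item[(a)] $Q(A,A)=\Tr A$;
\item[(b)] positive homogeneity of degree one;
\item[(c)] additivity under direct sums;
\item[(d)] multiplicativity under tensor products;
\item[(e)] unitary invariance.
\end{itemize}

\begin{theorem}\label{T-5.2}
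Assume that $Q$ satisfies (a), (d) and (e) and is jointly concave in every dimension. Then \eqref{F-1.1} holds for all
$A,B>0$ and all 2-positive trace-preserving maps $\Phi$. It holds on the whole domain if, in addition,
\begin{align}\label{F-5.1}
Q(A,B)=\lim_{\eps\searrow0}Q(A+\eps I,B+\eps I)
\end{align}
on that domain. If $Q$ is jointly convex instead, then the same is true with \eqref{F-1.1} reversed.
\end{theorem}

\begin{proof}
We treat the concave case, the convex one being identical. By \cite[Theorem 5.3(2)]{Hiai}, \eqref{F-1.1} holds for
channels. An embedding $X\mapsto X\oplus0$ is a channel with a left inverse that is a channel, so it leaves $Q$ unchanged.
We may therefore restrict the output to the support of $\Phi(I)$ and assume $\Phi(I)>0$.

Let $A,B>0$. For large $n$ the map $\Lambda:=\Phi_\eps^{\otimes n}\circ\cE_n$ is a channel by Theorem \ref{T-3.1}. Hence
\[
Q(\Phi_\eps(A),\Phi_\eps(B))^n=Q(\Lambda(A^{\otimes n}),\Lambda(B^{\otimes n}))\ge Q(A,B)^n.
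\]
Since $\Phi(A),\Phi(B)>0$, the concave function $Q$ is continuous at $(\Phi(A),\Phi(B))$. Letting $\eps\searrow0$ gives
\eqref{F-1.1}.

For general $(A,B)$, apply this to $(A+\eps I,B+\eps I)$. The limit of a concave function along a segment from an interior
point to a boundary point does not depend on the interior point \cite[Theorem 7.5]{Ro}. So \eqref{F-5.1} gives
\[
Q(\Phi(A)+\eps\Phi(I),\Phi(B)+\eps\Phi(I))\to Q(\Phi(A),\Phi(B))\quad\text{as $\eps\searrow0$},
\]
and the result follows.
\end{proof}

\begin{corollary}\label{C-5.3}
Let $\cM_{\alpha,p}$ be any of the five quasi-geometric type means of \cite{Hiai}. Then $\Tr\,\cM_{\alpha,p}$ is jointly
concave (resp., convex) if and only if it is increasing (resp., decreasing) under all 2-positive trace-preserving maps. In
particular, for $0<\alpha<1$, $0<p\le1$ and every such map $\Phi$,
\[
\Tr\bigl(\Phi(A)^p\#_\alpha\Phi(B)^p\bigr)^{1/p}\ge\Tr(A^p\#_\alpha B^p)^{1/p},\qquad A,B\ge0.
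\]
\end{corollary}

\begin{proof}
Properties (a)--(e) and \eqref{F-5.1} hold by \cite[Lemma 5.5 and Proposition 2.1]{Hiai}. The `only if' part is thus
Theorem \ref{T-5.2}, and the `if' part is \cite[Theorem 5.3(1)]{Hiai}. The displayed trace function is jointly concave by
\cite{Hi13}; see \cite[Theorem 5.15]{Hiai}.
\end{proof}

\subsection{Necessity of 2-positivity}\label{Sec-5.2}

To show that Theorem \ref{T-5.1}(3) is sharp we use the prediction error matrix of Wiener and Masani \cite{WM}. Let $W$ be a
bounded measurable function on the unit circle whose values are positive semidefinite matrices. Define $\fS(W)\ge0$ by
\begin{align}\label{F-5.2}
\<v,\fS(W)v\>:=\inf\Bigl\{\int\<h,Wh\>:h\in H^2(\bC^d),\ h(0)=v\Bigr\},
\end{align}
where $H^2$ is the Hardy space and the integral is over the normalized arc length.

If $W^{-1}$ is bounded too, then $W=F^*F$ with $F$ and $F^{-1}$ bounded and analytic in the disc \cite{WM}. The infimum is
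then attained at $h=F^{-1}F(0)v$, and $\fS(W)=F(0)^*F(0)$. We need the following consequences.
\begin{itemize}
\item[(S1)] $\fS$ is increasing and is continuous along decreasing uniform limits. Also $\fS(W)\le\int W$.
\item[(S2)] $\fS$ respects tensor products, direct sums and congruences by a constant invertible matrix. If $W^{-1}$ is
bounded, then $\log\det\fS(W)=\int\log\det W$.
\item[(S3)] $\Lambda(\fS(W))\le\fS(\Lambda(W))$ for every completely positive $\Lambda$.
\item[(S4)] If $W_0=F^*F$ as above and $C:=F^{-1}F(0)$, then $\fS(W)\le\int C^*WC$ for all $W$, with equality at $W=W_0$.
\end{itemize}
Indeed, (S1) and (S4) are clear from \eqref{F-5.2}. Property (S2) follows from the factorization, and from (S1) for singular
$W$. For (S3), write $\Lambda=\sum_aV_a^*(\cdot)V_a$ and apply \eqref{F-5.2} to each function $V_ah$.

We write $\fS(W_1,\dots,W_l)$ when $W$ equals $W_j$ on the arc of length $2\pi/l$ centered at $e^{2\pi ij/l}$. By simultaneous
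diagonalization and (S2), $\fS(W_1,W_2)=W_1\#W_2$.

\begin{theorem}\label{T-5.4}
For a positive trace-preserving map $\Phi$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\Phi$ is 2-positive;
\item[(ii)] $D(\Phi(\brho))\le D(\brho)$ for all $\brho$ and every additive lower semicontinuous monotone divergence $D$ of
finitely many states.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\implies$(ii) is Theorem \ref{T-5.1}(3).

(ii)$\implies$(i).\enspace
For $l\ge1$ define
\[
D_l(\rho_0,\dots,\rho_l):=\log\inf\{c>0:\rho_0\le c\,\fS(\rho_1,\dots,\rho_l)\}.
\]
By (S1)--(S3) this is an additive monotone divergence. Its sublevel sets are closed by \eqref{F-5.2}, so it is lower
semicontinuous.

Suppose that $\Phi$ is not 2-positive. Then there are $g,g'\in\bM_d$ and vectors $v,v'$ such that, with $A:=g^*g$,
$B:=g'^*g'$ and $X:=g^*g'$,
\[
q:=\<v,\Phi(A)v\>+2\,\mathrm{Re}\<v,\Phi(X)v'\>+\<v',\Phi(B)v'\><0.
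\]
On the unit circle put $W(\zeta):=(g+\eps\zeta g')^*(g+\eps\zeta g')$. Since $(g+\eps\zeta g')h(\zeta)$ is analytic for
$h\in H^2(\bC^d)$, we have $A\le\fS(W)$. On the other hand, for $h(\zeta):=v'+\eps\zeta v$,
\[
\int\<h,\Phi(W)h\>=\<v',\Phi(A)v'\>+\eps^2q+O(\eps^4).
\]
Fix $\eps>0$ so small that this is less than $\<v',\Phi(A)v'\>$.

For large $l$, approximate $W$ uniformly from above by a step function with values $W_1,\dots,W_l>0$. Then
\[
A\le\fS(W_1,\dots,W_l),\qquad\Phi(A)\not\le\fS(\Phi(W_1),\dots,\Phi(W_l)).
\]
Thus the formula for $D_l$ gives a value at most $0$ on $(A,W_1,\dots,W_l)$ and a positive value on its image. Dividing each
matrix by its trace changes both values by the same constant, by (S2) and trace preservation. So (ii) fails.
\end{proof}

For example, the map $X\mapsto{1\over2}X^T+{1\over4}(\Tr X)I$ on $\bM_2$ is a self-adjoint unital Schwarz map that is not
2-positive \cite{Ch}. Hence the Schwarz condition, which suffices for the $f$-divergences, does not suffice in general.

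\subsection{A jointly concave function that distinguishes transposes}\label{Sec-5.3}

The divergences in the last proof may involve many states. We now show that already for two variables ``2-positive'' cannot be
replaced by ``positive'' in Theorem \ref{T-5.2}.

\begin{theorem}\label{T-5.5}
The function
\[
Q(A,B):=\Tr\,\fS\bigl(A^{1/2}\#B^{1/2},\,(A\#B)^{1/2},\,B^{1/2}\bigr)^2,\qquad A,B\ge0,
\]
satisfies (a)--(e) and \eqref{F-5.1} and is jointly concave. It equals $\Tr A^{1/3}B^{2/3}$ for commuting $A,B$. However,
there are positive definite $A,B\in\bM_4$ with $Q(A^T,B^T)<Q(A,B)$.
\end{theorem}

\begin{proof}
Properties (a)--(e), \eqref{F-5.1} and the value on commuting pairs follow from (S1), (S2) and the corresponding properties of
$\#$.

{\it Concavity}.\enspace
By \eqref{F-5.1} it suffices to consider positive definite pairs. Fix one, $(A_0,B_0)$, and put $Y:=A\oplus B\oplus(A\#B)$.
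Apply (S4) to the outer mean and to $A^{1/2}\#B^{1/2}$. This gives a completely positive map $L=\sum_aV_a^*(\cdot)V_a$ such that
\[
Q(A,B)\le\Tr\,L(Y^{1/2})^2=\sum_{a,b}\Tr\,(V_aV_b^*)^*Y^{1/2}(V_aV_b^*)Y^{1/2},
\]
with equality at $(A_0,B_0)$. The right side is increasing in $Y$, and it is concave in $Y$ by Lieb's theorem \cite{Li}. Since
$Y$ is operator concave in $(A,B)$, the function $Q$ is an infimum of concave functions.

{\it A triple of $2\times2$ matrices}.\enspace
Let $W_j:=I+\eps\sigma_j$, where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices and $\eps>0$ is small. Put
\[
S:=\fS(W_1,W_2,W_3),\qquad S':=\fS(W_1^T,W_2^T,W_3^T)^T.
\]
By \eqref{F-5.2}, $S$ is the Schur complement onto the constant functions of the Toeplitz operator of the step function $W$.
Hence, in terms of Fourier coefficients,
\[
S=\widehat W(0)-\sum_{k\ge1}\widehat W(k)^*\widehat W(k)+O(\eps^3).
\]
With $\omega:=e^{2\pi i/3}$ we have $\widehat W(k)=\eps{\sin(\pi k/3)\over\pi k}\sum_j\omega^{-jk}\sigma_j$ for $k\ge1$. Put
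$Z:=\sum_j\omega^{-j}\sigma_j$ and $\Sigma:=\sigma_1+\sigma_2+\sigma_3$. Then
\begin{align*}
S&=I+{\eps\over3}\Sigma-\eps^2(aZ^*Z+bZZ^*)+O(\eps^3),\\
S'&=I+{\eps\over3}\Sigma-\eps^2(aZZ^*+bZ^*Z)+O(\eps^3),
\end{align*}
where
\[
a:={3\over4\pi^2}\sum_{j\ge0}{1\over(3j+1)^2}>b:={3\over4\pi^2}\sum_{j\ge0}{1\over(3j+2)^2}.
\]
Since $Z^*Z-ZZ^*=2\sqrt3\,\Sigma$, we get $S'-S=2\sqrt3(a-b)\eps^2\Sigma+O(\eps^3)$. By (S2), $\det S=\det S'$. So
\[
0=\Tr\,S^{-1}(S'-S)+O(\eps^4)=\Tr(S'-S)-4\sqrt3(a-b)\eps^3+O(\eps^4).
\]
Thus $\Tr S'>\Tr S$ for small $\eps$. As these are $2\times2$ matrices with equal determinants, $\Tr S'^2>\Tr S^2$.

{\it Realization by a pair}.\enspace
Put $H_1:=W_1^{-1}W_3W_1^{-1}$ and $H_2:=W_2^{-2}W_3^2W_2^{-2}$. For small $\eps$ we have $2H_2>H_1^2$. Let
\[
H:=\begin{bmatrix}H_1&(2H_2-H_1^2)^{1/2}\\(2H_2-H_1^2)^{1/2}&\lambda I\end{bmatrix},\qquad
A:=H^{-2},\qquad B:=W_3^2\oplus0,
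\]
with $\lambda$ so large that $H>0$. The upper left blocks of $A^{-1/2}$ and $A^{-1}$ are $H_1$ and $2H_2$.

For $C>0$ and $C_0>0$, the mean $C\#(C_0\oplus0)$ is the largest $X\ge0$ with $XC^{-1}X\le C_0\oplus0$. It therefore equals
$X_0\oplus0$, where $X_0>0$ solves $X_0(C^{-1})_{11}X_0=C_0$. Consequently
\[
A^{1/2}\#B^{1/2}=W_1\oplus0,\qquad(A\#B)^{1/2}=2^{-1/4}W_2\oplus0,\qquad B^{1/2}=W_3\oplus0.
\]
It follows that
\[
Q(A,B)=2^{-1/6}\Tr S^2<2^{-1/6}\Tr S'^2=Q(A^T,B^T).
\]
By \eqref{F-5.1} the strict inequality persists for $(A+\delta I,B+\delta I)$ with small $\delta>0$. The transpose of this pair
has the asserted property.
\end{proof}

\section{Concluding remarks}\label{Sec-6}

(1)\enspace
Theorem \ref{T-3.1} also transfers operator inequalities. Let $M$ be a continuous mean of tuples $\mathbf A$ of positive definite
matrices with $M(\mathbf A^{\otimes n})=M(\mathbf A)^{\otimes n}$. Suppose that
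$\Phi(M(\mathbf A))\le M(\Phi(\mathbf A))$ for all completely positive $\Phi$ with $\Phi(I)>0$. Then the same holds for
2-positive $\Phi$ with $\Phi(I)>0$. Indeed, for strictly 2-positive $\Phi$ and large $n$ we get
$\Phi(M(\mathbf A))^{\otimes n}\le M(\Phi(\mathbf A))^{\otimes n}$, which implies the inequality for one copy. The general case
follows by continuity.

(2)\enspace
By the construction of \cite{DFLY}, a strictly 2-positive trace-preserving map can also be implemented on one copy with a catalyst.
For $n\ge n_0$ put
\[
c(\rho):={1\over n}\bigoplus_{j=0}^{n-1}\rho^{\otimes j}\otimes\Phi(\rho)^{\otimes(n-1-j)}.
\]
Applying the channel of Corollary \ref{C-3.2} to the block $\rho^{\otimes n}$ and reordering converts
$\rho\otimes c(\rho)$ into $\Phi(\rho)\otimes c(\rho)$. The channel does not depend on $\rho$.

(3)\enspace
We have not determined the ranges of joint concavity and convexity asked for in \cite[Problems 5.18 and 5.20]{Hiai}.
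Corollary \ref{C-5.3} applies on those ranges, whatever they are. The following questions are also left open.

\begin{problem}\label{Q-6.1}\rm
Our proof gives no useful bound on $n_0$. Is $n_0(\Phi_\eps)$ bounded by a polynomial in $d$, $e$ and $1/\eps$?
\end{problem}

\begin{problem}\label{Q-6.2}\rm
Suppose that $Q$ satisfies (a)--(e), is jointly concave, and is invariant under transposition. Does \eqref{F-1.1} then hold for all
positive trace-preserving maps?
\end{problem}

\begin{problem}\label{Q-6.3}\rm
Determine the exact conversion rate when $f$ may take singular values. By Remark \ref{R-3.4}, further obstructions occur in this
case.
\end{problem}

\appendix

\section{Proof of Theorem \ref{T-2.3}}\label{Sec-A}

The argument is the integral operator method of \cite{CD}; see also \cite{Va,TT}. It is included for completeness.

\begin{proof}
Let $r$ be the complex dimension of $\cX$, and let $\dist$ be a fixed Riemannian distance on $\cX$. Below, $c$ and $C$ are
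positive constants that may change from line to line. They are independent of $N$ and of the points of $\cX$, and they can be
chosen uniformly on compact sets of kernels. Write $\Delta:=\Delta_K$. By (a), (b), \eqref{F-2.4} and compactness,
\begin{align}\label{F-A.1}
\Delta(z,w)\ge c\,\dist(z,w)^2.
\end{align}

Let $\mu$ be the measure on $\cX$ whose density in holomorphic coordinates is $\pi^{-r}\det\cL_K$. Let $\cH_N$ be the space of
polynomials in $z$ that are homogeneous of bidegree $(Nn,Nm)$. For $\phi\in\cH_N$, the expression
$|\phi|(w):=|\phi(w)|K(w,w)^{-N/2}$ is a function on $\cX$, and we give $\cH_N$ the norm $(\int|\phi|^2\,d\mu)^{1/2}$. Define
\[
(T_N\phi)(z):=N^r\int_\cX{K(z,w)^N\phi(w)\over K(w,w)^N}\,d\mu(w).
\]
If $K(z,w)^N=\sum_{j,k}c_{jk}\phi_j(z)\overline{\phi_k(w)}$ in an orthonormal basis of $\cH_N$, then $T_N$ has the Hermitian
matrix $N^r[c_{jk}]$. So it suffices to show that $\|T_N-I\|\to0$.

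Fix $z$, with a representative such that $K(z,z)=1$. Choose holomorphic coordinates $\zeta$, $|\zeta|<\delta$, centered at $z$, in
which $\cL_K(z)$ is the standard form. By compactness we can take $\delta$ independent of $z$ and arrange that $|\zeta|$ is
comparable to $\dist(z,w)$, that the chart contains a ball of fixed radius about $z$, and that
\[
\bigl|\Delta(z,w)-|\zeta|^2\bigr|\le C|\zeta|^3\le{|\zeta|^2\over6},\qquad
d\mu=\pi^{-r}(1+O(|\zeta|))\,dV(\zeta),
\]
where $V$ is Lebesgue measure.

On this chart the function $\psi(w):=\phi(w)/K(w,z)^N$ is holomorphic. It satisfies $\psi(z)=\phi(z)$ and
$|\psi(w)|=|\phi|(w)e^{N\Delta/2}$, and the integrand of $T_N\phi$ equals $\psi e^{-N\Delta}$. By the mean value property,
\[
(N/\pi)^r\int_{|\zeta|<\delta}\psi\,e^{-N|\zeta|^2}\,dV=(1-O(e^{-cN}))\,\phi(z).
\]
The difference between this Gaussian weight and the actual weight is controlled by
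\begin{align*}
\bigl|e^{-N\Delta}(1+O(|\zeta|))-e^{-N|\zeta|^2}\bigr|\,e^{N\Delta/2}
&\le C(|\zeta|+N|\zeta|^3)e^{-N|\zeta|^2/4}\\
&\le CN^{-1/2}e^{-N|\zeta|^2/8}.
\end{align*}
Outside the chart the integrand has modulus $|\phi|(w)e^{-N\Delta/2}$. There $\dist(z,w)\ge c$, so by \eqref{F-A.1} this is at most
$CN^{-1/2}e^{-cN\dist(z,w)^2}|\phi|(w)$. Altogether,
\[
|T_N\phi-\phi|(z)\le Ce^{-cN}|\phi|(z)+CN^{-1/2}\int_\cX N^re^{-cN\dist(z,w)^2}\,|\phi|(w)\,d\mu(w).
\]
Since $\cX$ has real dimension $2r$, the symmetric kernel $N^re^{-cN\dist(z,w)^2}$ has uniformly bounded integrals in each variable.
Schur's test now gives $\|T_N-I\|\le CN^{-1/2}$.
\end{proof}

\end{document}
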